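\documentclass[a4paper,envcountsame]{llncs}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\title{Eliminating recursion from monadic datalog programs on unranked trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\newcommand{\Aa}{\mathcal A}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Dd}{\mathcal D}
\newcommand{\Gg}{\mathcal G}
\newcommand{\Ppr}{\mathcal P}
\newcommand{\Qpr}{\mathcal Q}
\newcommand{\Rpr}{\mathcal R}
\newcommand{\ch}{{\downarrow}}
\newcommand{\chl}[1]{{\downarrow_{#1}}}
\newcommand{\data}{\mathsf{Datalog}(\ch)}
\newcommand{\ldata}{\mathsf{L\mbox{-}Datalog}(\ch)}
\newcommand{\cq}{\mathsf{CQ}(\ch)}
\newcommand{\ucq}{\mathsf{UCQ}(\ch)}
\newcommand{\PSpace}{\textsc{PSpace}}
\newcommand{\ExpSpace}{\textsc{ExpSpace}}
\newcommand{\TwoExpTime}{2\textsc{-ExpTime}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\dep}{\mathrm{depth}}
\newcommand{\poly}{\mathrm{poly}}
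\newcommand{\Vis}{\mathrm{Vis}}
\newcommand{\Anc}{\mathrm{Anc}}
\newcommand{\mi}[1]{\mathit{#1}}

\begin{document}
\maketitle

\begin{abstract}
Mazowiecki, Ochremiak and Witkowski proved that boundedness and equivalence to a given nonrecursive program are decidable for connected monadic datalog without the descendant relation on ranked trees over an infinite alphabet. They asked whether the same holds on unranked trees. We show that there both problems are undecidable, already for programs with one non-linear rule. For linear programs we show that boundedness is \TwoExpTime-complete, and that the optimal bound on the depth of recursion is triply exponential. We also refute their conjecture relating boundedness to computable bounds.
\end{abstract}

\section{Introduction}

Datalog is obtained by adding recursion to unions of conjunctive queries (UCQs). Recursion makes queries harder to evaluate and to analyze, so one would like to detect when it is not needed. This leads to two decision problems. The \emph{equivalence} problem asks whether a program is equivalent to a given UCQ. The \emph{boundedness} problem asks whether the depth of recursion of a program can be bounded independently of the database. Over arbitrary structures the first problem is decidable~\cite{CV92}. The second is undecidable in general~\cite{GMSV93}, and decidable for monadic programs~\cite{CGKV88}.

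Mazowiecki, Ochremiak and Witkowski~\cite{MOW15} considered both problems for connected monadic programs on finite trees, whose labels come from an infinite alphabet and can be compared for equality. With the descendant relation both are undecidable. Without it, they showed that both are decidable on ranked trees. On unranked trees they proved that equivalence is \ExpSpace-complete for linear programs. They left open equivalence for non-linear programs, a question which for containment they trace back to~\cite{ABMW13}, and boundedness, for which their algorithm does not cover even linear programs. The following example shows what changes on unranked trees.

\begin{example}\label{ex:intro}
In the program below $\ch$ is the child relation, $\sim$ is equality of labels, and $G$ is the goal.
\begin{align*}
G(X) &\leftarrow X\ch Y,\ a(Y),\ R(Y)\\
R(Y) &\leftarrow X\ch Y,\ Y\ch Z,\ X\ch Y',\ Z\sim Y',\ R(Y')\\
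R(Y) &\leftarrow b(Y)
\end{align*}
The program reads the children and grandchildren of $X$ as a directed graph on labels, and looks for a path from $a$ to $b$. It never gets further than two edges from $X$, so it is bounded on trees of any fixed rank. On unranked trees the path can be arbitrarily long, and the program is unbounded.
\end{example}

The boundedness algorithm of~\cite{MOW15} tests whether the answer at a node depends only on a neighbourhood of fixed radius. By Example~\ref{ex:intro} this criterion fails on unranked trees.

In this paper we settle both problems. For non-linear programs they are undecidable: equivalence is $\Pi^0_1$-complete, even for one fixed conjunctive query, and boundedness is $\Sigma^0_2$-complete. A single non-linear rule suffices. If there is no such rule, boundedness is \TwoExpTime-complete. Our lower bound also holds on binary trees, so the algorithm of~\cite{MOW15} for ranked trees is optimal. This completes the classification in Table~\ref{tab}. Finally, we disprove both implications of a conjecture from~\cite{MOW15} on computable bounds.

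\begin{table}[t]
\centering
\caption{Connected monadic programs without the descendant relation. Each problem is complete for the class shown.}\label{tab}
\begin{tabular}{l@{\qquad}l@{\qquad}l}
\hline
 & equivalence to a UCQ & boundedness\\
\hline
words & \PSpace~\cite{MOW15} & \PSpace{} (\cite{MOW15}, Thm.~\ref{thm:ranked})\\
ranked trees & \TwoExpTime~\cite{MOW15} & \TwoExpTime{} (\cite{MOW15}, Thm.~\ref{thm:ranked})\\
unranked, linear & \ExpSpace~\cite{MOW15} & \TwoExpTime{} (Thm.~\ref{thm:linear})\\
unranked & $\Pi^0_1$ (Thm.~\ref{thm:equiv}) & $\Sigma^0_2$ (Thm.~\ref{thm:undec})\\
\hline
\end{tabular}
\end{table}

Apart from~\cite{MOW15}, the closest work concerns containment of \emph{boolean} queries on unranked trees. Mazowiecki, Murlak and Witkowski~\cite{MMW14} proved it undecidable for non-linear programs without the descendant relation, and decidable for linear ones. In their reduction the program describes a computation and the UCQ searches the whole tree for errors. As explained in~\cite{MOW15}, this does not carry over to unary queries, which see only a neighbourhood of the selected node. We keep this division of labour, but make the program carry the entire computation to the selected node.

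For linear programs, Boja\'nczyk, Murlak and Witkowski~\cite{BMW15} showed that counterexamples to containment can be taken of bounded clique-width, and that containment is \TwoExpTime-complete. We use a treewidth version of their observation. Boundedness over structures of bounded treewidth was shown decidable, for very expressive logics, by Blumensath, Otto and Weyer~\cite{BOW14}, and its complexity for guarded logics was studied in~\cite{BCCV15}. Like these papers, we reduce boundedness to a limitedness problem on trees~\cite{CL08}. We solve the latter by the game method of Boja\'nczyk~\cite{Boj15}.

\emph{Organization.} Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:equiv} is about equivalence and Section~\ref{sec:bound} about boundedness. Section~\ref{sec:vs} treats the conjecture on computable bounds, and Section~\ref{sec:concl} concludes. The longer proofs are given in the appendix.

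\section{Preliminaries}\label{sec:prelim}

We use the setting of~\cite{MOW15}. Trees are finite, and each node has one label from an infinite alphabet $\Sigma$. Unless stated otherwise they are unranked. In a tree of {\bf rank} $k$ each node has at most $k$ children, and words are trees of rank $1$. A node counts as its own ancestor and descendant. The {\bf extensional} atoms are $X\ch Y$ ($Y$ is a child of $X$), $X\sim Y$ (the labels of $X$ and $Y$ are equal), and $a(X)$ for $a\in\Sigma$ (the label of $X$ is $a$). Our programs never use the descendant relation. We write $X\ch Y\ch Z$ for $X\ch Y,\ Y\ch Z$, and $X\chl{a}Y$ for $X\ch Y,\ a(Y)$.

A {\bf program} $\Ppr$ is a finite set of rules $R(X)\leftarrow\mi{body}$. Here $R$ is a unary {\bf intensional} predicate, and the body is a possibly empty conjunction of extensional and intensional atoms. One intensional predicate is the {\bf goal}. The set of labels mentioned in $\Ppr$ is $\Sigma_\Ppr$.

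A {\bf match} of a rule in a tree $t$ is a valuation of its variables that satisfies its extensional atoms. A {\bf proof tree}, or proof, for $R(x)$ has in its root a rule with head $R(X)$ and a match $h$ with $h(X)=x$. For each intensional atom $R'(Y)$ in the body it has a subtree, which is a proof for $R'(h(Y))$; we say that the rule \emph{calls} $R'(h(Y))$. The {\bf height} of a proof is the number of rules on its longest branch. The set $\Ppr(t)$ consists of the nodes $x$ at which the goal has a proof, and $\hgt_\Ppr(t,x)$ is the least height of such a proof. The {\bf depth of recursion} is
\[
\dep(\Ppr)=\sup\{\hgt_\Ppr(t,x) : x\in\Ppr(t)\},
\]
where $t$ ranges over the class of trees under consideration. The program is {\bf bounded} if its depth is finite. We write $\Ppr\subseteq\Qpr$ if $\Ppr(t)\subseteq\Qpr(t)$ for all $t$, and $\Ppr\equiv\Qpr$ if both containments hold.

The graph of a rule has the variables as vertices and the atoms $X\ch Y$ as edges. A program is {\bf connected} if the graphs of all its rules are connected. A rule is {\bf linear} if its body has at most one intensional atom, and a program is linear if all its rules are. The class of connected programs is $\data$, and $\ldata$ consists of the linear ones among them. The class $\ucq$ consists of the connected programs that have only rules for the goal, with no intensional atoms in the bodies. Those with one rule form $\cq$. A program in $\data$ is bounded iff it is equivalent to a query in $\ucq$~\cite{MOW15}.

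\section{Equivalence}\label{sec:equiv}

\begin{theorem}\label{thm:equiv}
There is a fixed query $\Qpr\in\cq$ such that, over unranked trees, deciding $\Ppr\subseteq\Qpr$ and deciding $\Ppr\equiv\Qpr$ for a given $\Ppr\in\data$ are both $\Pi^0_1$-complete. This holds even if $\Ppr$ has only one non-linear rule, with two intensional atoms.
\end{theorem}

We reduce from a tiling problem. A {\bf tiling system} consists of a finite set $T$ of tiles, a set $W\subseteq T^4$ of blocks, and two tiles $\tau_0,\tau_1$. A {\bf solution of size} $m\geq1$ is a function $f\colon\{0,\dots,m\}^2\to T$ with $f(0,0)=\tau_0$, $f(m,m)=\tau_1$, and
\[
\big(f(i-1,j-1),\,f(i,j-1),\,f(i-1,j),\,f(i,j)\big)\in W\qquad\text{for }1\leq i,j\leq m.
\]
Consider a deterministic Turing machine $M$ with a total transition function and a distinguished state $q_*$. Let $\Vis(M)$ be the set of all $n$ such that $M$, started on the blank tape, is in state $q_*$ after $n$ steps. A machine can enumerate a given recursively enumerable set and visit $q_*$ once for each new element. Hence emptiness of $\Vis(M)$ is $\Pi^0_1$-complete and finiteness of $\Vis(M)$ is $\Sigma^0_2$-complete (see~\cite{Soare87}). The next lemma is the usual encoding of computations, recalled in Appendix~\ref{app:equiv}.

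\begin{lemma}\label{lem:tiling}
Given $M$, one can compute a tiling system that has a solution of size $m$ iff $m-2\in\Vis(M)$.
\end{lemma}

Fix $M$ and this tiling system. We treat the tiles as labels, and use six further labels $\top,\mi{sp},\mi{first},\mi{last},0,1$.

A {\bf record} at a node $u$ is a path $u\ch z_1\ch z_2\ch z_3\ch z_4$. Its \emph{content} is the sequence of labels of $z_1,\dots,z_4$. The node $z_4$ determines both $u$ and the content, so a unary predicate placed at $z_4$ can remember a node and four labels. We use the following abbreviations, in which $\alpha_i,\alpha,\beta$ are variables or labels.
\begin{itemize}
\item $\mi{rec}(U;\alpha_1,\dots,\alpha_4)$ is $U\ch Z_1\ch Z_2\ch Z_3\ch Z_4$ with new variables $Z_i$, together with $Z_i\sim\alpha_i$ if $\alpha_i$ is a variable and $\alpha_i(Z_i)$ if it is a label.
\item $\mi{Up}(U;\alpha_1,\dots,\alpha_4)$ is the same conjunction extended by the intensional atom $\mi{Up}(Z_4)$.
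\item $\mi{tile}_\tau(U;\alpha,\beta)$ is the conjunction of $\mi{rec}(U;\alpha,\beta,\tau,1)$ and of $\mi{rec}(U;\alpha,\beta,\tau',0)$ for all tiles $\tau'\neq\tau$.
\item $\mi{block}_b(U;A,B,C,D)$, for $b=(b_1,b_2,b_3,b_4)\in W$, is
\[
\mi{tile}_{b_1}(U;A,C),\ \mi{tile}_{b_2}(U;B,C),\ \mi{tile}_{b_3}(U;A,D),\ \mi{tile}_{b_4}(U;B,D).
\]
\item $\mi{step}(U,V;E,F)$ is $E\ch U\ch F\ch V,\ \mi{sp}(V)$.
\end{itemize}
The query $\Qpr$ does not depend on $M$. It looks for two records that agree on the first three labels and end with $0$ and $1$:
\[
G(X)\leftarrow X\ch A\ch B\ch C\ch D,\ 0(D),\ \mi{rec}(X;A,B,C,1).
\]
The program $\Ppr_M$ has the goal $G$ and the rules below. There is one rule $(p_5)$ for every choice of $b,b',b''\in W$.
\begin{align*}
G(X)\leftarrow{}& \top(X),\ A\ch X,\ \mi{first}(A),\ \mi{tile}_{\tau_0}(X;\mi{first},\mi{first}),\\
 &\mi{tile}_{\tau_1}(X;\mi{last},\mi{last}),\ \mi{Down}(X) \tag{$p_1$}\\
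\mi{Down}(U)\leftarrow{}& \mi{step}(U,V;E,F),\ \mi{Down}(V) \tag{$p_2$}\\
\mi{Down}(U)\leftarrow{}& \mi{step}(U,V;E,F),\ \mi{last}(F),\ \mi{Up}(U;E,F,E,F) \tag{$p_3$}\\
\mi{Up}(D)\leftarrow{}& V\ch A\ch B\ch C\ch D,\ \mi{step}(U,V;E,F),\\
 &\mi{Up}(U;A,B,C,D),\ \mi{Up}(U;C,D,E,F) \tag{$p_4$}\\
\mi{Up}(D)\leftarrow{}& V\ch A\ch B\ch C\ch D,\ \top(V),\ \mi{block}_b(V;A,B,C,D),\\
 &\mi{block}_{b'}(V;C,D,A,B),\ \mi{block}_{b''}(V;C,D,C,D) \tag{$p_5$}
\end{align*}
All rules are connected and only $(p_4)$ is non-linear. The program descends along a path whose labels serve as coordinates, and then climbs back. At each step up it splits in two. One branch keeps its record and the other shifts the current coordinates into it. In this way every pair of coordinates arrives at the starting node.

\begin{lemma}\label{lem:reduction}
Every proof of the goal of $\Ppr_M$ has height $2m+1$ for some $m\geq1$. Moreover:
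\begin{enumerate}
\item if $G(x)$ has a proof of height $2m+1$ in $t$ and $x\notin\Qpr(t)$, then there is a solution of size $m$;
\item if there is a solution of size $m$, then there are $t$ and $x\in\Ppr_M(t)\setminus\Qpr(t)$ with $\hgt_{\Ppr_M}(t,x)=2m+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
A proof of $G(x)$ begins with $(p_1)$, then uses $(p_2)$ some number $m-1\geq0$ of times, and then $(p_3)$. Since parents are unique, these rules trace a path
\[
v_0\,\ch\, u_0\,\ch\, v_1\,\ch\, u_1\,\ch\cdots\ch\, v_m\,\ch\, u_m ,
\]
where $u_0=x$ has label $\top$ and $u_1,\dots,u_m$ have label $\mi{sp}$. Let $d_i$ be the label of $v_i$, so that $d_0=\mi{first}$ and $d_m=\mi{last}$. Put $e_i=(d_{i-1},d_i)$ for $1\leq i\leq m$.

Rule $(p_3)$ calls $\mi{Up}$ on a record at $u_{m-1}$ with content $(e_m,e_m)$. To a record at $u_i$ with $i\geq1$ only $(p_4)$ applies. If the content is $(e,e')$, this rule calls $\mi{Up}$ on records at $u_{i-1}$ with contents $(e,e')$ and $(e',e_i)$; we call the second call a \emph{shift} at $u_i$. To a record at $u_0$ only $(p_5)$ applies. So every branch has exactly $2m+1$ rules.

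(1) The records at $x$ reached by the proof include one with content $(e_m,e_m)$, obtained without shifts. They also include one with content $(e_j,e_i)$ for all $i<j$. For $j=m$ it is obtained by shifting only at $u_i$, and for $j<m$ by shifting only at $u_j$ and $u_i$. By $(p_5)$, for all $1\leq i,j\leq m$ there is $b\in W$ such that $\mi{block}_b(x;d_{i-1},d_i,d_{j-1},d_j)$ holds. In particular, for all $0\leq i,j\leq m$ there is a tile $\tau$ with $\mi{tile}_\tau(x;d_i,d_j)$. It is unique, because two such tiles would give a match of $\Qpr$ at $x$. Call it $f(i,j)$. By uniqueness all blocks of $f$ are in $W$, and by $(p_1)$ its two corners are correct.

(2) Let $f$ be a solution of size $m$. Take a path as above in which $d_1,\dots,d_{m-1}$ are distinct new labels. To every $u_k$ attach a separate record with content $(e_j,e_i)$ for all $i,j$. To $x=u_0$ attach also, for all $i,j$ and $\tau\in T$, a separate record with content $(d_i,d_j,\tau,1)$ if $f(i,j)=\tau$, and $(d_i,d_j,\tau,0)$ otherwise. All the records needed by the rules are present, so $x\in\Ppr_M(t)$. The labels $0$ and $1$ occur only at the ends of the records of the second kind, and no two of these agree on the first three labels. Hence $x\notin\Qpr(t)$. Finally, only $u_1,\dots,u_m$ have label $\mi{sp}$, and among them only $u_m$ has a parent labelled $\mi{last}$. So every proof traces the whole path and has height $2m+1$. \qed
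\end{proof}

Let $\Rpr_M$ be $\Ppr_M$ with the rule of $\Qpr$ added as a second rule for the goal. Lemmas~\ref{lem:tiling} and~\ref{lem:reduction} give the following.

\begin{corollary}\label{cor:depth}
We have $\Rpr_M\equiv\Qpr$ iff $\Rpr_M\subseteq\Qpr$ iff $\Vis(M)=\emptyset$. Moreover,
\[
\dep(\Rpr_M)=\sup\big(\{1\}\cup\{2n+5 : n\in\Vis(M)\}\big).
\]
\end{corollary}

\begin{proof}[of Theorem~\ref{thm:equiv}]
Hardness follows from Corollary~\ref{cor:depth}. Both problems are in $\Pi^0_1$, because programs can be evaluated on finite trees, and finite trees can be enumerated up to renaming the labels that the programs do not mention. \qed
\end{proof}

\section{Boundedness}\label{sec:bound}

The same programs settle boundedness in the non-linear case.

\begin{theorem}\label{thm:undec}
Over unranked trees, boundedness of $\data$ programs is $\Sigma^0_2$-complete. This holds even for programs with only one non-linear rule, with two intensional atoms.
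\end{theorem}

\begin{proof}
By Corollary~\ref{cor:depth}, $\Rpr_M$ is bounded iff $\Vis(M)$ is finite. For membership, boundedness says that for some $n$, all $t$ and all $x\in\Ppr(t)$ satisfy the decidable condition $\hgt_\Ppr(t,x)\leq n$. \qed
\end{proof}

Without the non-linear rule the problem becomes decidable.

\begin{theorem}\label{thm:linear}
Over unranked trees, boundedness of $\ldata$ programs is \TwoExpTime-complete. The depth of recursion of a bounded linear program is at most triply exponential in its size. Both upper bounds hold also for linear programs that are not connected.
\end{theorem}

The bound on the depth cannot be improved, even if one is free to choose any equivalent UCQ.

\begin{proposition}\label{prop:size}
There are programs $\Ppr_n\in\ldata$ of size polynomial in $n$, bounded over unranked trees, such that $\dep(\Ppr_n)\geq 2^{2^{2^n}}$ and every query in $\ucq$ equivalent to $\Ppr_n$ has a rule with at least $2^{2^{2^n}}$ variables.
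\end{proposition}

For ranked trees and words we match the upper bounds of~\cite{MOW15}. The case of words is a direct consequence of a result of~\cite{BFR19}.

\begin{theorem}\label{thm:ranked}
For both $\ldata$ and $\data$, boundedness is \TwoExpTime-complete over trees of any fixed rank $k\geq2$, and \PSpace-complete over words.
\end{theorem}

All these lower bounds are proved in Appendix~\ref{app:lower}. The upper bounds in Theorem~\ref{thm:linear} take three steps. Fix a linear program $\Ppr$, not necessarily connected, with at most $N$ variables in each rule, and let $w=14N+2+|\Sigma_\Ppr|$.

For a tree $t$, let $\hat t$ be the structure whose elements are the nodes of $t$ and the labels occurring in $t$. It has the relation $\ch$, a relation $\mi{lab}$ linking each node to its label, a unary relation for the set of nodes, and for each $a\in\Sigma_\Ppr$ a unary relation that holds only for the label $a$. We call $t$ {\bf narrow} if $\hat t$ has a tree decomposition with bags of size at most $w$. The first step (Appendix~\ref{app:narrow}) is the analogue of the clique-width bound of~\cite{BMW15}.

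\begin{lemma}\label{lem:narrow}
For every tree $t$ and $x\in\Ppr(t)$ there are a narrow tree $t'$ and $x'\in\Ppr(t')$ with $\hgt_\Ppr(t',x')=\hgt_\Ppr(t,x)$.
\end{lemma}

The second step (Appendix~\ref{app:networks}) turns heights of proofs into distances in graphs. A $k$-{\bf network} is a finite ordered tree in which every position has zero or two children and has its own $k$ vertices, called {\bf ports}. The label of a position is a set of directed edges, of weight $0$ or $1$, among the ports of this position and of its children. The {\bf value} of the network is the least weight of a path from the first to the second port of the root, or $\infty$ if there is no such path.

\begin{lemma}\label{lem:networks}
In time doubly exponential in $|\Ppr|$ one can construct a tree automaton $\Aa$ accepting a set of $k$-networks, with $k$ exponential in $|\Ppr|$, such that the finite values of the accepted networks are exactly the numbers $\hgt_\Ppr(t,x)$ for narrow $t$ and $x\in\Ppr(t)$.
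\end{lemma}

The last step is a limitedness problem, of a kind known to be decidable~\cite{CL08,BCCV15}. We need separate estimates in $k$ and in the size of the automaton, so we give a full proof in Appendix~\ref{app:game}.

\begin{lemma}\label{lem:game}
Given a tree automaton of size $n$ accepting a set of $k$-networks, one can decide in time $(2n)^{\poly(k)}$ whether the finite values of these networks are bounded. If they are, then they are at most $2^{n\cdot2^{\poly(k)}}$.
\end{lemma}

\begin{proof}[of the upper bounds in Theorem~\ref{thm:linear}]
By Lemmas~\ref{lem:narrow} and~\ref{lem:networks}, $\dep(\Ppr)$ is the supremum of the finite values of the networks accepted by $\Aa$. Apply Lemma~\ref{lem:game}, where $k$ is exponential and $n$ is doubly exponential in $|\Ppr|$. The running time is doubly exponential and the bound is triply exponential. \qed
\end{proof}

\section{Boundedness vs equivalence}\label{sec:vs}

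We recall two notions from~\cite{MOW15}. A class $\Cc$ of programs is {\bf well-behaved} if it contains the UCQs obtained by unfolding its programs along proof trees, and one can decide whether a UCQ from $\Cc$ is contained in a program from $\Cc$. The class has a {\bf computable bound} if some computable function $g$ satisfies $\dep(\Ppr)\leq g(\Ppr)$ for all bounded $\Ppr\in\Cc$.

For well-behaved classes with a computable bound, \cite{MOW15} relates the decidability of boundedness to that of equivalence to a UCQ. It is conjectured there that a well-behaved class has decidable boundedness iff it has a computable bound. The class $\ldata$ has both properties by Theorem~\ref{thm:linear}. In general, neither implies the other.

\begin{theorem}\label{thm:conj}
Over unranked trees there are well-behaved classes $\Cc_1,\Cc_2\subseteq\data$ such that:
\begin{enumerate}
\item for $\Cc_1$ boundedness is decidable, but there is no computable bound, and equivalence to a UCQ is undecidable;
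\item $\Cc_2$ has a computable bound, but boundedness is undecidable for it.
\end{enumerate}
\end{theorem}

\begin{proof}
Containment of a $\ucq$ query in a $\data$ program is decidable~\cite[Section~3]{MOW15}. So every class between $\ucq$ and $\data$ is well-behaved.

For a Turing machine $M$, let $M_1$ and $M_2$ simulate $M$ on the blank tape and enter a new state $q_*$ if it halts. After that, $M_1$ leaves $q_*$ for good, while $M_2$ stays in $q_*$. Let $\Cc_i$ consist of $\ucq$ and all the programs $\Rpr_{M_i}$. We apply Corollary~\ref{cor:depth}.

The set $\Vis(M_1)$ has at most one element, so all programs in $\Cc_1$ are bounded and boundedness is trivial. If $M$ halts, then $\dep(\Rpr_{M_1})$ exceeds its running time. A computable bound would therefore solve the halting problem. Also, $\Rpr_{M_1}\equiv\Qpr$ iff $M$ does not halt.

The program $\Rpr_{M_2}$ is unbounded if $M$ halts, and has depth $1$ otherwise. So boundedness is undecidable for $\Cc_2$, while the constant $1$ is a computable bound. \qed
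\end{proof}

\section{Conclusions}\label{sec:concl}

On unranked trees, and without the descendant relation, both approaches to eliminating recursion are decidable for linear programs, and one non-linear rule makes both undecidable. Together with~\cite{MOW15}, this determines the complexity of both problems for $\data$ on words, ranked trees and unranked trees.

The classes in Theorem~\ref{thm:conj} are built for the purpose. We do not know whether the conjecture of~\cite{MOW15} becomes true under natural additional closure conditions on the class.

\appendix

\section{Definitions}

\subsection{Automata and games}

Tree automata are nondeterministic and read finite ordered trees in which every position has zero or two children. We speak of \emph{positions} of such trees, to distinguish them from the nodes of the trees on which programs run. A transition has the form $(q,a)$ for a leaf with letter $a$ and state $q$, or $(q,a,q_0,q_1)$ for an inner position whose children have states $q_0,q_1$. A run is accepting if the state at the root is accepting. The size of an automaton is its number of states and transitions.

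We use two standard results.

\begin{proposition}[\cite{Pit07}]\label{prop:det}
A nondeterministic B\"uchi automaton on infinite words with $m$ states has an equivalent deterministic parity automaton with $2^{O(m\log m)}$ states and $O(m)$ priorities. It can be computed in time polynomial in this bound and in the size of the alphabet.
\end{proposition}

\begin{proposition}[see \cite{Zie98}]\label{prop:parity}
In a parity game with $m$ vertices and $p$ priorities one of the players has a positional winning strategy, and the winner can be found in time $m^{O(p)}$.
\end{proposition}

\subsection{Tree decompositions and codes}\label{app:codes}

A {\bf tree decomposition} of a structure is a tree of sets of elements, called bags. Every tuple of every relation lies in some bag, and the bags containing any given element form a nonempty connected set.

By duplicating bags we can assume that every position has zero or two children, and any bag can serve as the root. If the bags have size at most $w$, the decomposition is described by a {\bf code}. In a code the elements of each bag are numbered by $1,\dots,w$. The letter at a position gives the substructure induced on its bag and says which of its elements are equal to which elements of the bags of the children. For the structures $\hat t$ the alphabet is exponential in $|\Ppr|$. A tree over this alphabet is a code iff neighbouring letters agree on the shared elements.

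\section{Equivalence}\label{app:equiv}

\begin{proof}[of Lemma~\ref{lem:tiling}]
Assume that the tape has cells $0,1,2,\dots$, that the head starts at cell $0$, and that it stays there if it tries to move left. Let $c_j[i]$ be the symbol in cell $i$ after $j$ steps, paired with the state if the head is there. Put $c_j[-1]={\triangleright}$. There is a function $F$ such that $c_{j+1}[i]=F(c_j[i-1],c_j[i],c_j[i+1])$ for all $i,j\geq 0$.

The tiles are the triples of such symbols and eight frame tiles, one for each side and each corner of a square. The lower left corner is $\tau_0$ and the upper right one is $\tau_1$. The intended solution of size $n+2$ has the frame on its border, and the triple $(c_j[i-1],c_j[i],c_j[i+1])$ at $(i+1,j+1)$ for $0\leq i,j\leq n$. A block is allowed if its arrangement of frame tiles and triples occurs in some framed square with nonempty interior, and it respects the following conditions.
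\begin{itemize}
\item The last two entries of a triple are the first two entries of the triple to its right. The middle entry of the triple above a triple $\tau$ is $F(\tau)$.
\item Triples next to the left side begin with $\triangleright$. Triples next to the right side end with a blank.
\item The middle entries of the lowest triples are blanks, the leftmost one paired with the initial state.
\item The highest triples contain no state other than $q_*$.
\end{itemize}
In $n$ steps the head does not reach cell $n+1$. So if $n\in\Vis(M)$, the intended tiling is a solution.

Conversely, in any solution each frame tile can lie only on its own side or corner, and $\tau_0,\tau_1$ force the whole frame. In particular the size is $n+2$ for some $n\geq0$. By induction on the rows, the interior is the intended one. Its last row contains the head, so $n\in\Vis(M)$. \qed
\end{proof}

\section{Boundedness}

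\subsection{Proof of Lemma~\ref{lem:narrow}}\label{app:narrow}

Take a proof of least height of the goal at $x$. It is a sequence of rules $r_1,\dots,r_m$ with matches $h_1,\dots,h_m$. For $i<m$, the variable of the intensional atom of $r_i$ is its \emph{call variable}. We unfold $t$ along this proof.

\paragraph{The tree $t'$.}
We build unlabelled trees $t_0\subseteq\dots\subseteq t_m$ and a map $\pi$ from them to $t$ that preserves the root and $\ch$. We also choose nodes $y_i\in t_{i-1}$ such that $\pi(y_i)$ is the image of the head variable under $h_i$. The tree $t_0$ is a copy of the path from the root to $x$, and $y_1$ is its last node.

At stage $i$, for each connected component $K$ of the graph of $r_i$, add to $t_{i-1}$ a new copy of the part of $t$ formed by $h_i(K)$ and all its ancestors. If $K$ contains the head variable, identify the copy of the path from the root to $\pi(y_i)$ with the path from the root to $y_i$. Otherwise identify only the roots. The nodes that are not identified with old ones are \emph{born} at stage $i$. Let $g_i$ send each variable $Z\in K$ to the copy of $h_i(Z)$ made for $K$. For $i<m$, let $y_{i+1}$ be the image of the call variable under $g_i$.

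Let $\approx$ be the least equivalence on $t_m$ such that $g_i(X)\approx g_i(Y)$ for all $i$ and all atoms $X\sim Y$ of $r_i$. The nodes of one class are mapped by $\pi$ to nodes with the same label. If this label is in $\Sigma_\Ppr$, give it to the class. Otherwise give the class a new label of its own. This defines $t'$, and we put $x'=y_1$. The maps $g_i$ form a proof of height $m$ at $x'$. There is no shorter one, because $\pi$ preserves all extensional predicates used by $\Ppr$, and so maps proofs to proofs.

It remains to show that $t'$ is narrow. Every ancestor of $y_{i+1}$ is an ancestor of $y_i$ or is born at stage $i$. Hence a node of $t_{i-1}$ that is not an ancestor of $y_i$ is not an ancestor of any $y_j$ with $j\geq i$. It follows that for every node $v$ the set
\[
I_v=\{i : v\text{ is an ancestor of }y_i\}
\]
is an interval. Let $S$ be the tree formed by the nodes with $I_v\neq\emptyset$. A node born at stage $i$ is in $S$ only if $i<m$ and it is an ancestor of $y_{i+1}$.

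\paragraph{Decomposing $S$.}
Let $H$ be the graph on $S$ with the tree edges and the edges $\{y_i,y_{i+1}\}$. For $v\in S$, let $H_v$ be the subgraph induced by the descendants of $v$, and put $a_v=y_{\min I_v}$ and $b_v=y_{\max I_v}$. We show by induction that $H_v$ has a decomposition with bags of size at most $7$, whose root bag contains $v,a_v,b_v$.

The interval $I_v$ splits into consecutive parts $J_1,\dots,J_l$. Each part is either $I_u$ for a child $u\in S$ of $v$, or a singleton $\{i\}$ with $y_i=v$. Form a path of $l$ bags. The $j$-th bag contains $v,a_v,b_v,y_{\min J_j},y_{\max J_j}$, the node $y_{\min J_{j+1}}$ if $j<l$, and the node $u$ if $J_j=I_u$. In the last case, attach to it the root of the decomposition of $H_u$. All edges of $H_v$ are covered. A node of $H_u$ that occurs on the path is one of $u,a_u,b_u$, and its occurrences there form an interval containing the bag of $I_u$. So this is a tree decomposition, and any bag of the path can be its root.

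Let $\Anc(v)$ be the set of ancestors of $v$ at distance less than $N$. In the decomposition of $H$, replace each $v$ by $\Anc(v)$, and add the root of $t'$ to all bags. For each $u$ the set $\{v\in S:u\in\Anc(v)\}$ is connected in $H$, so the result is still a decomposition. Its bags have size at most $7N+1$.

\paragraph{Adding the other nodes.}
Let $B_i$ consist of the image of $g_i$ and the root. Consider a node $v=g_i(Z)\in S$ other than the root. If $v$ is not born at stage $i$, then $Z$ is in the component of the head variable and $v$ is an ancestor of $y_i$. Hence $v\in\Anc(y_i)$. If $v$ is born at stage $i$, then it is an ancestor of $y_{i+1}$. The copies made for different components share only the root, so $Z$ is in the component of the call variable, and $v\in\Anc(y_{i+1})$. Thus $B_i\cap S$ lies in one of the bags built so far. Attach $B_i$ to this bag. The nodes of $B_i\setminus S$ are born at stage $i$ and belong to no other $B_j$.

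The copy made at stage $i$ for $K$ consists of the connected set $g_i(K)\subseteq B_i$ and the path from the root to its top node. If $K$ contains the head variable or the call variable, this path lies in $S$. Otherwise its inner nodes are in no bag yet. Cover it by a chain of bags, each containing the root and two consecutive nodes, and attach the end with the top node of $g_i(K)$ to $B_i$. Now all nodes and edges of $t'$ are covered.

\paragraph{Adding the labels.}
Add to each bag the labels of its nodes and all labels from $\Sigma_\Ppr$ that occur in $t'$. Each pair generating $\approx$ lies in some $B_i$, so the bags containing a given new label form a connected set. We obtain a decomposition of $\widehat{t'}$ with bags of size at most $2(7N+1)+|\Sigma_\Ppr|=w$. \qed

\subsection{Proof of Lemma~\ref{lem:networks}}\label{app:networks}

Consider the codes of the structures $\hat t$ in which element $1$ of the root bag is a node, denoted $x$. They represent all pairs $(t,x)$ with $t$ narrow. They are recognized by a tree automaton of size exponential in $|\Ppr|$. Indeed, apart from local conditions, it has to check that:
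\begin{itemize}
\item every node has exactly one label, and every label is used;
\item each relation $a\in\Sigma_\Ppr$ holds for at most one element;
\item every node has at most one parent, exactly one has none, and the graph of $\ch$ on the nodes is connected.
\end{itemize}
For this it stores the degrees of the elements of the current bag, counted up to two, the partition of the bag into the $\ch$-components of the part read so far, and linearly many flags.

We read the rules of $\Ppr$ as queries over $\hat t$. Each variable $Z$ gets a companion $Z'$ with the atom $\mi{lab}(Z,Z')$. An atom $a(Z)$ becomes $a(Z')$, and $X\sim Y$ is replaced by identifying $X'$ with $Y'$. A rule now has at most $2N$ variables, and its matches in $\hat t$ correspond to the original matches in $t$. A match may be spread over distant bags, so we first describe matches locally.

\paragraph{Views.}
A {\bf view} of a rule $r$ at a position $v$ is a map $\mu$ that sends each variable of $r$ to an element of the bag of $v$ or to a neighbour of $v$ (its parent or a child). We require that every extensional atom with all variables sent to the bag holds there. There are at most $(w+3)^{2N}$ views of $r$ at $v$.

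Let $\mu,\mu'$ be views at neighbours $v,v'$. A variable $Z$ is \emph{shared} if $\mu(Z)$ and $\mu'(Z)$ are the same element. It is \emph{on the side of} $v$ if $\mu'(Z)=v$, and $\mu(Z)$ is a neighbour other than $v'$ or an element outside the bag of $v'$. Being on the side of $v'$ is symmetric. The views are {\bf compatible} if every variable is of one of these three kinds, and no extensional atom has variables on opposite sides. A {\bf consistent family} assigns a view to each position, so that the views at neighbours are compatible.

A match $h$ induces a consistent family. Its view at $v$ sends $Z$ to $h(Z)$ if this element is in the bag, and otherwise to the neighbour leading towards the bags that contain it.

Conversely, every consistent family $(\mu_v)$ is induced by a match. To see this, fix $Z$, and orient each edge of the code on which $Z$ is not shared towards the side of $Z$. If $\mu_v(Z)$ is a neighbour, then the edge to it is outgoing and all other edges at $v$ are incoming. If $\mu_v(Z)$ is an element, then $v$ has no outgoing edge; call such $v$ a \emph{home} of $Z$. Following outgoing edges from any position we reach a home. A simple path between two homes has no oriented edge, since otherwise we could follow oriented edges backwards along the path up to one of its ends. So all homes give the same element $h(Z)$ and form a connected set, towards which all other edges point. By compatibility on the edges entering this set, the homes are exactly the positions whose bags contain $h(Z)$. If the two variables of an atom had no common home, they would be on opposite sides of some edge. So every extensional atom is verified in some bag, and $h$ is a match inducing the family.

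Let $V_r(v)$ be the set of views at $v$ induced by matches of $r$. Since compatibility constrains only neighbours in a tree, we have:
\begin{itemize}
\item[$(*)$] if $v_0,\dots,v_l$ is a simple path, $\mu_j\in V_r(v_j)$ for all $j$, and consecutive views are compatible, then one match induces all of $\mu_0,\dots,\mu_l$.
\end{itemize}
Indeed, on the parts of the code that hang off the path at $v_j$, use a consistent family containing $\mu_j$.

The sets $V_r(v)$ can be computed by an automaton of doubly exponential size. At each $v$ it guesses the set of views that extend consistently to the subtree of $v$, and the set of those that extend consistently to all positions outside this subtree. The first set is determined by the first sets of the children. The second is determined by the second set of the parent and the first set of the sibling. So the guesses can be checked locally, and $V_r(v)$ is the intersection of the two sets.

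\paragraph{The network.}
At each position $v$ of a code we place the following ports: a port $\mi{acc}$; a port $(R,e)$ for each intensional predicate $R$ and each element $e$ of the bag; and a port $(r,\mu,o)$ for each rule $r$, each $\mu\in V_r(v)$, and each $o$ that is a neighbour of $v$ or $\bot$. After adding isolated ports, all positions have the same number $k$ of ports, exponential in $|\Ppr|$. The first port of the root is $(G,x)$, where $G$ is the goal, and the second is $\mi{acc}$. The edges are as follows.
\begin{enumerate}
\item Ports $(R,e)$ of neighbours whose bags share $e$ are joined in both directions, and so are the ports $\mi{acc}$ of neighbours.
\item Let $r$ have head $R(X)$, and let $\mu\in V_r(v)$ send $X$ to an element $e$. At $v$ there is an edge from $(R,e)$ to $(r,\mu,\bot)$ if $r$ has an intensional atom in its body, and to $\mi{acc}$ otherwise.
\item There is an edge from $(r,\mu,o)$ at $v$ to $(r,\mu',v)$ at $v'$ whenever $v'\neq o$ is a neighbour of $v$ and $\mu,\mu'$ are compatible.
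\item If the body of $r$ has the intensional atom $R'(Y)$ and $\mu(Y)$ is an element $e$, there is an edge at $v$ from $(r,\mu,o)$ to $(R',e)$.
\end{enumerate}
The edges in~(2) have weight $1$, and all others have weight $0$.

A proof of $G(x)$ of height $m$ gives a path of weight $m$ from the first port of the root to the second. For a match $h$, the path follows the views of $h$ from a bag containing $h(X)$ to a bag containing $h(Y)$. Conversely, a sequence of edges of type~(3) never turns back, so it follows a simple path in the code. By $(*)$ its views come from one match. Hence a path of weight $m$ gives a proof of height $m$. The value of the network is therefore $\hgt_\Ppr(t,x)$ if $x\in\Ppr(t)$, and $\infty$ otherwise.

The label of $v$ in the network is determined by the letters of the code and the sets $V_r$ at $v$ and its children. The automaton $\Aa$ guesses the code and these sets, verifies them, and checks that they produce its input. It can be built in doubly exponential time. \qed

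\subsection{Proof of Lemma~\ref{lem:game}}\label{app:game}

We first replace the distance by a quantity measured along single branches. It counts how many times a path splits into several costly pieces, in the spirit of the translation from two-way to alternating distance automata in~\cite{BFR19}. Then we use a game as in~\cite{Boj15,CL08}.

Let $S=\{1,\dots,k\}^2$ and $s_0=(1,2)$. For a position $v$ and $s=(p,p')\in S$, let $d_v(s)$ be the distance from port $p$ to port $p'$ of $v$ in the network formed by the subtree of $v$. A deterministic bottom-up automaton with $3^{k^2}$ states computes, for each $s$, whether $d_v(s)$ is zero, infinite, or neither. Taking the product with it, we get an automaton $\Aa$ of size $n\cdot2^{\poly(k)}$ that accepts exactly the given networks of finite value, and whose state at $v$ tells which $d_v(s)$ are zero. We remove the states and transitions that occur in no accepting run. If nothing remains, there is nothing to prove.

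\paragraph{Routes.}
Let $\theta$ be the transition used at $v$, and let $v_0,v_1$ be the children of $v$, if any. Consider the multigraph on the ports of $v,v_0,v_1$ that has the edges in the label of $v$ and, for each child $v_i$ and each $s'\in S$, a {\bf shortcut} $(i,s')$. The shortcut joins the two ports of $v_i$ given by $s'$ and has weight $d_{v_i}(s')$. A {\bf route} for $s=(p,p')$ is a simple path in this multigraph from port $p$ to port $p'$ of $v$. It has fewer than $3k$ edges, and $d_v(s)$ is the least weight of a route for $s$.

A {\bf challenge} to a route is a triple $(c,i,s')$, where $(i,s')$ is a shortcut on the route, and $c$ is $1$ if some other edge of the route has nonzero weight and $0$ otherwise. Routes and challenges depend only on $\theta$. With $\min\emptyset=\infty$ and $\max\emptyset=0$, define
\[
f_v(s)=\min_{\text{routes for }s}\ \ \max_{\text{challenges }(c,i,s')}\big(c+f_{v_i}(s')\big).
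\]
We claim that
\begin{equation}\label{eq:fd}
f_v(s)\leq d_v(s)\leq(3k)^{f_v(s)+1}.
\end{equation}
Both inequalities follow by induction. For the first, each challenge to a route satisfies $c+f_{v_i}(s')\leq c+d_{v_i}(s')$, which is at most the weight of the route. For the second, let $f=f_v(s)$ be finite and take a route attaining it. If it has no shortcut, its weight is less than $3k$. If it has at most one edge of nonzero weight, its weight is at most $(3k)^{f+1}$ by the induction hypothesis. In the remaining case all challenges have $c=1$. Then every edge has weight at most $(3k)^f$, and the total is at most $(3k)^{f+1}$.

It thus suffices to decide whether $f_{\mathrm{root}}(s_0)$ is bounded over the accepting runs.

\paragraph{Plans and threads.}
Call $s$ \emph{final} for $\theta$ if some route for $s$ has no shortcut; in this case $f_v(s)=0$. A {\bf plan} $C$ for $\theta$ assigns to each non-final $s$ a set $C(s)$ of challenges, containing at least one challenge to every route for $s$. For non-final $s$,
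\begin{equation}\label{eq:plan}
f_v(s)=\max_C\ \min_{(c,i,s')\in C(s)}\big(c+f_{v_i}(s')\big).
\end{equation}
Indeed, $C(s)$ contains a challenge to an optimal route, which gives the inequality~$\geq$. Choosing a best challenge to each route gives equality. If there is no route, both sides are $\infty$.

Suppose that every position of a run is given a plan. A {\bf thread} starts at the root with the pair $s_0$. From $s$ at $v$ it may take a \emph{step} of cost $c$ to $s'$ at $v_i$, whenever $(c,i,s')\in C(s)$ for the plan $C$ of $v$. The cost of a thread is the sum of the costs of its steps. A thread is \emph{complete} if it ends with a pair that is final for the transition at its last position. By~\eqref{eq:plan} and induction, $f_{\mathrm{root}}(s_0)$ is the maximum, over all choices of plans, of the least cost of a complete thread.

\paragraph{The games.}
Two players, Builder and Pathfinder, construct a branch of a run. Builder first chooses an accepting state. In each round he chooses a transition from the current state and a plan for it. If it is a leaf transition, the play ends. Otherwise Pathfinder chooses a child, and its state becomes the current state. The threads of a play are those that follow its branch.

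For $b\in\mathbb N$, Builder wins the game $\Gg_b$ if the play is finite and has no complete thread of cost at most $b$. By K\"onig's lemma, a winning strategy for him is the same as a finite accepting run with plans in which all complete threads cost more than $b$. The game is determined, since Builder can win only in finite time. Thus
\begin{equation}\label{eq:game}
\text{Pathfinder wins }\Gg_b\quad\text{iff}\quad f_{\mathrm{root}}(s_0)\leq b\text{ in all accepting runs.}
\end{equation}
In the game $\Gg_\omega$, Pathfinder in each round also \emph{marks} some of the steps that the plan allows towards the chosen child. A thread is marked if all its steps are. She wins a finite play if it has a marked complete thread. She wins an infinite play if it has no marked thread of infinite cost.

Suppose that she wins $\Gg_b$. Then she wins $\Gg_\omega$ with the same choices of children and the following marks. Let $e_j(s)$ be the least cost of a thread of the play that reaches $s$ in $j$ steps. She marks a step of cost $c$ from $s$ at depth $j$ to $s'$ iff $e_j(s)+c=e_{j+1}(s')\leq b$. All marked threads then have cost at most $b$. By induction on $j$, each $s$ with $e_j(s)\leq b$ is reached in $j$ steps by a marked thread. So both winning conditions are met.

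Next we solve $\Gg_\omega$. The existence of a marked thread of infinite cost is recognized by a nondeterministic B\"uchi automaton with $O(k^2)$ states, which reads the sets of marked steps. Determinize it by Proposition~\ref{prop:det}. Add a component that stores the pairs reached by marked threads, and whether a marked complete thread has occurred. The resulting deterministic automaton $\Dd$ has $2^{\poly(k)}$ states and $O(k^2)$ priorities, and it determines the winner of each play. So $\Gg_\omega$ becomes a parity game in which each round starts from a vertex consisting of a state of $\Aa$ and a state of $\Dd$. Let $L\leq n\cdot2^{\poly(k)}$ be the number of these vertices. Each transition has at most $2^{\poly(k)}$ plans, so the whole game has size $n\cdot2^{\poly(k)}$. By Proposition~\ref{prop:parity} it can be solved in time $(2n)^{\poly(k)}$.

Finally, suppose that Pathfinder wins $\Gg_\omega$, and let her follow a positional winning strategy in the parity game. Then no marked thread costs more than $Lk^2$. Otherwise two of its steps of cost $1$ would start from the same pair $s$, in rounds that start from the same vertex. Builder could repeat his moves between these rounds forever. Pathfinder would repeat her answers, and there would be a marked thread of infinite cost. Hence she wins $\Gg_{Lk^2}$.

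By~\eqref{eq:fd} and~\eqref{eq:game}, the values are bounded iff Pathfinder wins $\Gg_\omega$. In this case they are at most $(3k)^{Lk^2+1}\leq2^{n\cdot2^{\poly(k)}}$. \qed

\subsection{Lower bounds}\label{app:lower}

Let $M$ be an alternating Turing machine whose states have types $\exists,\forall,\mi{acc},\mi{rej}$. Configurations of the first two types have a $0$-successor and a $1$-successor, and the others are halting. Let $n$ be given in unary. We assume that all computations of $M$ from the blank tape halt and use at most $2^n-2$ cells. Deciding whether such a machine accepts is \TwoExpTime-hard, since \TwoExpTime{} equals alternating exponential space~\cite{CKS81}, and termination can be enforced by a counter.

A configuration is a word $c[0]\cdots c[2^n-1]$ over an alphabet $\Delta$, with $\#$ at both ends and the state attached to the scanned symbol. There are functions $F_0,F_1$ such that the $\delta$-successor of $c$ has the symbol $F_\delta(c[j-1],c[j],c[j+1])$ at every inner position $j$.

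As in the \ExpSpace{} lower bound of~\cite{MOW15}, we store configurations in binary trees and compare addresses using $\sim$. We use the labels $\mi{tape},\mi{next},\mi{end},0,1$, the symbols of $\Delta$, and the pairs $(\kappa,\delta)$ with $\kappa\in\{\exists,\forall,\mi{acc}\}$ and $\delta\in\{0,1,\mi{init}\}$, all distinct. A node $u$ has a {\bf cell} $(j,a)$ if there is a path $u\chl{\mi{tape}}z_0\ch z_1\ch\cdots\ch z_n\chl{a}z$ in which the labels of $z_1,\dots,z_n$ spell $j$ in binary. It {\bf holds} $c$ if it has the cell $(j,c[j])$ for all $j$. A node $u$ labelled $(\kappa,\delta)$ is {\bf faulty} if it has a cell $(j,a)$ such that one of the following is true:
\begin{enumerate}
\item $\delta=\mi{init}$ and $a$ is not the $j$-th symbol of the initial configuration;
\item $j\in\{0,2^n-1\}$ and $a\neq\#$;
\item $\delta\in\{0,1\}$, the grandparent of $u$ has cells $(j-1,a_1)$, $(j,a_2)$, $(j+1,a_3)$, and $a\neq F_\delta(a_1,a_2,a_3)$;
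\item $a$ contains a state whose type is not $\kappa$.
\end{enumerate}
These conditions translate to polynomially many connected \emph{error queries} $\varphi(X)$. An interval of addresses is a union of $O(n)$ sets, each given by a fixed prefix. Equality of addresses takes $n$ atoms with $\sim$. Consecutive addresses have the form $z01^l$ and $z10^l$, which for fixed $l$ is expressed with $\sim$ and the labels $0,1$. Call a node {\bf bad} if it satisfies an error query. Every faulty node is bad. The converse holds in trees where the $n$ levels below each node labelled $\mi{tape}$ carry only the labels $0$ and $1$.

The program $\Ppr$ has the rules below, for all $\kappa,\kappa',\delta$ as above, $\varepsilon\in\{0,1\}$, $a\in\Delta$, and all error queries $\varphi$. The first group traverses one configuration.
\begin{align*}
G(X)&\leftarrow X\chl{(\kappa,\mi{init})}Y,\ \mi{enter}(Y)\\
\mi{enter}(X)&\leftarrow X\chl{\mi{tape}}Y,\ \mi{down}_0(Y)\\
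\mi{down}_i(X)&\leftarrow X\chl{0}Y,\ \mi{down}_{i+1}(Y) && 0\leq i<n\\
\mi{down}_n(X)&\leftarrow X\chl{a}Y,\ \mi{up}_n(X)\\
\mi{up}_i(X)&\leftarrow Y\chl{0}X,\ Y\chl{1}Z,\ \mi{down}_i(Z) && 1\leq i\leq n\\
\mi{up}_i(X)&\leftarrow Y\chl{1}X,\ \mi{up}_{i-1}(Y) && 1\leq i\leq n\\
\mi{up}_0(X)&\leftarrow Y\ch X,\ \mi{ready}(Y)
\end{align*}
The second group stops at an error or continues a depth-first search of the computation.
\begin{align*}
\mi{ready}(X)&\leftarrow\varphi(X)\\
\mi{ready}(X)&\leftarrow(\exists,\delta)(X),\ X\chl{\mi{next}}Y\chl{(\kappa,\varepsilon)}Z,\ \mi{enter}(Z)\\
\mi{ready}(X)&\leftarrow(\forall,\delta)(X),\ X\chl{\mi{next}}Y\chl{(\kappa,0)}Z,\ \mi{enter}(Z)\\
\mi{ready}(X)&\leftarrow(\mi{acc},\delta)(X),\ \mi{done}(X)\\
\mi{done}(Z)&\leftarrow(\exists,\delta)(X),\ X\ch Y\chl{(\kappa,\varepsilon)}Z,\ \mi{done}(X)\\
\mi{done}(Z)&\leftarrow(\forall,\delta)(X),\ X\ch Y\chl{(\kappa,0)}Z,\ Y\chl{(\kappa',1)}Z',\ \mi{enter}(Z')\\
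\mi{done}(Z)&\leftarrow(\forall,\delta)(X),\ X\ch Y\chl{(\kappa,1)}Z,\ \mi{done}(X)
\end{align*}
The last group starts an unbounded recursion after a successful search.
\begin{align*}
\mi{done}(Z)&\leftarrow X\chl{(\kappa,\mi{init})}Z,\ \mi{tail}(X)\\
\mi{tail}(X)&\leftarrow X\ch Y,\ \mi{tail}(Y)\\
\mi{tail}(X)&\leftarrow \mi{end}(X)
\end{align*}
The program is linear and connected, and can be built in polynomial time.

Say that a node $u$ labelled $(\kappa,\delta)$ \emph{should hold} $c$ if either $\delta=\mi{init}$ and $c$ is the initial configuration, or the grandparent of $u$ holds a configuration whose $\delta$-successor is $c$.

\begin{lemma}\label{lem:dfs}
For each reachable configuration $c$ there is a number $\beta(c)$ with the following property. Suppose that a proof, in any tree, calls $\mi{enter}(u)$ for a node $u$ that should hold $c$. Then within the next $\beta(c)$ rules it calls $\mi{ready}$ at a bad node, or else within these rules it calls $\mi{done}(u)$ and $M$ accepts from $c$.
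\end{lemma}

\begin{proof}
We use induction on the length of the longest computation from $c$. By downward induction on $i$, a call of $\mi{down}_i(z)$ leads in $O(2^{n-i})$ rules to a call of $\mi{up}_i(z)$. On the way, for every word of $n-i$ bits, the proof finds a path below $z$ that spells this word followed by a symbol of $\Delta$. So after $O(2^n)$ rules the proof calls $\mi{ready}(u)$, and $u$ has a cell with each address.

If $u$ is bad, we are done. Otherwise $u$ holds $c$ by conditions (1)--(3), and by (4) its label gives the type of $c$. If this type is $\mi{acc}$, the next call is $\mi{done}(u)$. If it is $\exists$, the proof enters a grandchild that should hold a successor of $c$. If it is $\forall$, the proof enters a grandchild that should hold the $0$-successor and, once that one is done, a grandchild that should hold the $1$-successor. When the last grandchild is done, the proof calls $\mi{done}(u)$. The induction hypothesis gives the claim. \qed
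\end{proof}

\begin{proof}[of the lower bounds in Theorems~\ref{thm:linear} and~\ref{thm:ranked}]
Suppose that $M$ rejects, and let $c_0$ be the initial configuration. By Lemma~\ref{lem:dfs}, every proof of the goal calls $\mi{ready}$ at a bad node within $\beta(c_0)+1$ rules. The rest of the proof can be replaced by one rule. So $\Ppr$ is bounded over all trees.

Suppose that $M$ accepts, and encode an accepting computation tree as follows. Each configuration gets a node $u$ with the appropriate label $(\kappa,\delta)$. It has a child labelled $\mi{tape}$, which is the root of a full binary tree of addresses with the correct symbol below each leaf. If the configuration is not halting, $u$ also has a child labelled $\mi{next}$, whose children encode the one or two successors in the computation tree. Add a root $x$ above the initial configuration, and attach to $x$ a path of length $m$ whose last node has label $\mi{end}$. The other added nodes get new labels. This tree has rank $2$ and no bad node. The goal holds at $x$, and every proof must reach the node labelled $\mi{end}$. As $m$ is arbitrary, $\Ppr$ is unbounded over trees of any rank $k\geq2$ and over unranked trees.

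For words we use the following result~\cite[Section~4]{BFR19}: given a nondeterministic finite automaton for a language $L$, it is \PSpace-complete to decide whether only finitely many words of $L$ have no proper prefix in $L$. We can assume that there is one initial state $q_0$. Take a rule $R_q(X)\leftarrow X\chl{a}Y,\ R_{q'}(Y)$ for each transition $(q,a,q')$, and a rule for $R_q(X)$ with empty body for each accepting $q$. The goal is $R_{q_0}$. The least height of a proof at $x$ is one plus the length of the shortest prefix in $L$ of the word that follows $x$. So the program is bounded iff the set above is finite.

The upper bounds in Theorem~\ref{thm:ranked} are those of~\cite[Section~4]{MOW15}. \qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:size}]
Take a machine of size polynomial in $n$ that counts from $0$ to $2^{2^n}$ in binary, using $2^{O(n)}$ cells, and then accepts. Regard all its non-halting states as universal, with two equal successors. Let $\Ppr_n$ be the program above for this machine, with addresses of length $O(n)$ and with the atom $\mi{tail}(X)$ deleted from the rule for $\mi{done}$. By Lemma~\ref{lem:dfs} it is bounded.

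Let $t$ be the encoding of the computation tree, with root $x$. It has at least $2^{2^{2^n}}$ configuration nodes. None is bad, so every proof at $x$ enters all of them. This gives the bound on the depth. An equivalent query in $\ucq$ has a rule that matches at $x$. The image of this match is a tree $t_0\subseteq t$ with $x\in\Ppr_n(t_0)$. A proof in $t_0$ is also a proof in $t$, so $t_0$ contains all the configuration nodes. \qed
\end{proof}

\end{document}
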